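\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cK{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}

\title{The timescale of statistical stability at Collet--Eckmann parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perturb a unimodal map by $t$ and compute Birkhoff averages over $n(t)$ iterates. Dobbs and Korepanov proved that, if the base map is Misiurewicz, the averages keep their unperturbed limit for $n(t)=o(1/|t|)$ and lose it at the timescale $1/|t|$.

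We treat all Collet--Eckmann base maps, with no recurrence condition. In a transversal family, statistical stability persists at the timescale $1/|t|$ if and only if the critical orbit is equidistributed. It then persists up to $|t|^{-1-o(1)}$ and no further. This determines the timescale at almost every quadratic parameter, and gives an averaging theorem without parameter exclusion. For every Collet--Eckmann map, stability persists beyond $|t|^{-1/2}$, and this universal exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}

We study how long a perturbed interval map can be observed before its statistics differ from those of the original map. Precise results are in \S\ref{sec:stat}.

Let $f_t$ be a family of maps of an interval, and let $m$ be normalized Lebesgue measure. Suppose that $m$-almost every orbit of $f_0$ is distributed according to a measure $\mu$. For a continuous observable $\varphi$, consider
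\[
 \bar S_{t,n}\varphi=\frac1n\sum_{j=0}^{n-1}\varphi\circ f_t^j .
\]
In the quadratic family, letting first $n\to\infty$ and then $t\to0$ need not recover $\int\varphi\,d\mu$, and the first limit need not even exist \cite{HK,Thun,DT}. Continuity can be restored by discarding parameters, see for example \cite{BBS}. Here all parameters are kept, and the observation time $n=n(t)$ is limited instead.

\subsection{The Misiurewicz case.}
This point of view is due to Dobbs and Korepanov \cite{DK}. For a Misiurewicz map $f_0$ they showed that $\bar S_{t,n(t)}\varphi\to\int\varphi\,d\mu$ in probability if $n(t)\to\infty$ and $tn(t)\to0$. In transversal families, convergence fails for $n(t)=\lfloor a/t\rfloor$. The obstruction is a superattracting cycle whose immediate basin has size of order $t$ and whose statistics are far from $\mu$.

Misiurewicz parameters form a null set, and \cite{DK} asks what happens at Collet--Eckmann parameters. These account for almost all non-hyperbolic quadratic maps \cite{Lyu,AM1}. We know of no previous answer.

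\subsection{The Collet--Eckmann case.}
Two effects compete. Close returns of the critical orbit create basins much larger than $t$. They can bring the breakdown forward almost to $t^{-1/2}$, so the theorem of \cite{DK} does not extend as stated.

On the other hand, the cycles with large basins shadow the critical orbit of $f_0$. If that orbit is equidistributed, falling into such a basin does no harm. We show that stability then outlasts the timescale $1/t$. By a theorem of Avila and Moreira \cite{AM2}, this is the typical situation.

\subsection{Fast-slow systems.}
The timescale $1/t$ is the one which occurs in averaging. Korepanov, Kosloff and Melbourne \cite{KKM} proved averaging for fast quadratic dynamics with $t$ restricted to a nowhere dense set. As reported in \cite{DK}, Dolgopyat and others asked whether the restriction is needed. At Misiurewicz parameters it is \cite{DK}. We find that at almost every parameter it is not.

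\subsection{Methods and related work.}
Our expansion estimates use the binding argument of Benedicks and Carleson \cite{BC}, in the form developed by Tsujii \cite{Tsu} and Shen \cite{Shen}. Lemma~\ref{lem:exp} is a quantitative variant of \cite[Theorem~1]{Shen}.

In place of the inducing scheme of \cite{DK}, we cut a hole around the critical point and bound the density of the surviving mass by a sum of square-root spikes. Such descriptions of invariant densities go back to Nowicki and van Strien \cite{NvS}, Nowicki \cite{Now93} and Ruelle \cite{Rue}; for Collet--Eckmann maps with holes, see \cite{BDM}. That the critical orbit governs singular limits of Lebesgue measure is a theme of Hofbauer and Keller \cite{HK}. The use of superattracting cycles to force breakdown is taken from \cite{DK}.

\subsection{Organisation.}
After the statements in \S\ref{sec:stat}, we collect expansion estimates in \S\ref{sec:prel} and study maps with a hole in \S\ref{sec:hole}. Breakdown is proved in \S\ref{sec:break} and persistence in \S\ref{sec:pers}. The appendix shows that the exponent $1/2$ is optimal.

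\section{Statements}\label{sec:stat}

Let $I=[-1,1]$.

\begin{dfn}
A $C^2$ map $f\colon I\to I$ is \emph{S-unimodal} if $0$ is its only critical point, $D^2f(0)\ne0$, the function $|Df|^{-1/2}$ is convex on each side of $0$, $f(\partial I)\subset\partial I$, and $|Df|>1$ on $\partial I$. It is \emph{Collet--Eckmann} if $|Df^k(f(0))|$ grows exponentially in $k$.
\end{dfn}

Throughout, $\{f_t\}_{|t|\le t_0}$ is a family of S-unimodal maps, $f_t(x)$ is $C^2$ in $(x,t)$, and $f=f_0$ is Collet--Eckmann. Let $\mu$ be the unique absolutely continuous invariant probability measure of $f$. Put
\[
 c_k=f^k(0),\quad D_k=|Df^k(c_1)|,\quad w_k=\frac{D_{k-1}}{|c_k|},\quad
 A_k=\sum_{j=1}^k w_j,\quad \mu_k=\frac1k\sum_{j=1}^k\delta_{c_j},
\]
with $A_0=0$. The critical orbit is \emph{equidistributed} if $\mu_k\to\mu$ weakly. The family is \emph{transversal} if
\[
 \tau=\sum_{j\ge0}\frac{\partial_tf_t(c_j)|_{t=0}}{Df^j(c_1)}\ne0 .
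\]

\begin{dfn}
A \emph{timescale} is an integer-valued function with $n(t)\to\infty$ as $t\to0$; real values are rounded down. Statistical stability \emph{persists} at $n$ if, for every continuous $\varphi\colon I\to\R$,
\[
 \lim_{t\to0}\int_I\Bigl|\bar S_{t,n(t)}\varphi-\int\varphi\,d\mu\Bigr|\,dm=0 .
\]
Otherwise it \emph{breaks down} at $n$.
\end{dfn}

For $t>0$ define
\[
 T(t)=\max\{D_k: k\ge0,\ tA_k\le1\},\qquad
 \beta_0=\liminf_{t\to0^+}\frac{\log T(t)}{\log(1/t)} .
\]

\begin{thm}[Persistence in general]\label{thm:gen}
There is $C_0>0$ such that statistical stability persists whenever $n(t)=o(T(C_0|t|))$. One always has $\frac12<\beta_0\le1$. If $\log|c_k|=o(k)$ then $\beta_0=1$, and if $0$ is non-recurrent then $T(t)$ is comparable to $1/t$.
\end{thm}

\begin{thm}[Persistence beyond $1/t$]\label{thm:eq}
If the critical orbit is equidistributed, then statistical stability persists whenever
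\begin{equation}\label{eq:one}
 \limsup_{t\to0}\frac{\log n(t)}{\log(1/|t|)}\le1 .
\end{equation}
\end{thm}

\begin{thm}[Breakdown]\label{thm:break}
Let the family be transversal.
\begin{enumerate}
\item Statistical stability breaks down at every timescale which is a non-increasing function of $|t|$ and violates \eqref{eq:one}.
\item If the critical orbit is not equidistributed, it breaks down at $a/|t|$ for every $a>0$.
\item If $\mu$ is not an accumulation point of $(\mu_k)$, it breaks down at $|t|^{-\beta}$ for every $\beta>\beta_0$.
\end{enumerate}
\end{thm}

Thus, in a transversal family, \emph{stability persists at the timescale $1/|t|$ exactly when the critical orbit is equidistributed.}

After an affine change of coordinates, the quadratic family $x^2+a+t$ fits our setting at each Collet--Eckmann parameter $a>-2$. It is transversal there by Levin's theorem \cite{Lev}.

\begin{cor}\label{cor:ae}
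For Lebesgue almost every $a\in[-2,1/4]$, one of the following holds for the family $x^2+a+t$.
\begin{itemize}
\item The map $x^2+a$ has a hyperbolic attracting cycle. With $\mu$ the measure on this cycle, stability persists at every timescale.
\item Stability persists at a timescale which is non-increasing in $|t|$ if and only if \eqref{eq:one} holds.
\end{itemize}
\end{cor}

\begin{cor}[Averaging]\label{cor:av}
Let $\Phi\colon\R\times I\to\R$ be bounded, continuous and uniformly Lipschitz in the first variable. Consider
\[
 z_{j+1}=z_j+|t|\Phi(z_j,x_j),\qquad x_{j+1}=f_t(x_j),\qquad z_0=0,\quad x_0\sim m,
\]
and let $\bar z$ solve $\dot z=\int\Phi(z,x)\,d\mu(x)$ with $\bar z(0)=0$. If the critical orbit is equidistributed, then $\sup_{0\le r\le1}|z_{\lfloor r/|t|\rfloor}-\bar z(r)|\to0$ in probability as $t\to0$. If it is not, and the family is transversal, this fails for some $\Phi$.
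\end{cor}

\begin{prop}\label{prop:ex}
For each $\beta>1/2$ there is a Collet--Eckmann parameter of the quadratic family at which stability breaks down at $|t|^{-\beta}$.
\end{prop}

\begin{rem}
The proofs also apply to one-sided families $t\in[0,t_0]$, except that Theorem~\ref{thm:break}(b,c) uses both signs of $t$ when $0$ is recurrent. So Theorems~\ref{thm:gen} and~\ref{thm:break}(b) contain the results of \cite{DK}.

For transversal families, the theorems determine the critical exponent of the timescale except in one case: $\beta_0<1$, and $\mu$ is an accumulation point of $(\mu_k)$ without being its limit. There we show only that the exponent lies in $[\beta_0,1]$. We do not remove the convexity assumption.
\end{rem}

\section{Preliminaries}\label{sec:prel}

From now on $t>0$ is small, $g=f_s$ with $|s|\le t$, and $x_j=g^j(x)$. We write $c^g_j,D^g_j,A^g_j$ for the quantities $c_j,D_j,A_j$ of the map $g$. We set $B_r=(-r,r)$ and write $|X|$ for the Lebesgue measure of $X$.

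Constants implied by $\lesssim$, $\gtrsim$, $\simeq$ may depend on the family and on quantities already fixed, but not on $s$, $t$, points or times. The constant $\lambda>0$ may be decreased finitely often. Fix $L>1$ with
\[
 |x|/L\le|Dg(x)|\le L|x|,\qquad |D^2g|\le L,\qquad \|f_s-f\|_{C^1}\le L|s| .
\]

We use the following known facts about S-unimodal Collet--Eckmann maps.
\begin{enumerate}[label=(F\arabic*)]
\item If $f^k(z)=0$ then $|Df^k(z)|\gtrsim e^{\lambda k}$. All periodic points are repelling, and the preimages of $0$ are dense \cite{Now88,NS}.
\item The measure $\mu$ exists and is unique. Its support is a transitive cycle of intervals with $0$ in its interior, so periodic points accumulate on $0$ \cite{NS,BL,dMvS}.
\item For each $\delta>0$ there are $c_\delta,\lambda_\delta>0$ such that, for small $t$, $|Dg^k(x)|\ge c_\delta e^{\lambda_\delta k}$ whenever $x_0,\dots,x_{k-1}\notin B_\delta$. This is Ma\~n\'e's theorem \cite{Mane}, which is robust under $C^1$ perturbation.
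\end{enumerate}

\subsection{Distortion and pullbacks.}
Let an iterate $G$ of $g$ map an interval diffeomorphically onto $V$. Convexity of $|DG|^{-1/2}$, which is inherited by compositions, is equivalent to \emph{concavity} of $U=|DG\circ G^{-1}|^{1/2}$ on $V$. Hence
\begin{equation}\label{eq:conc}
 U(y)\ge\frac{|y-v|}{|y'-v|}\,U(y')\qquad\text{if $y$ lies between $y',v\in\overline V$.}
\end{equation}
If $B(y,r)\subset V$, then $U^2$ is within a factor $4$ of $U(y)^2$ on $B(y,r/2)$. Also $U^{-2}$, the density of the image of Lebesgue measure, is convex. So its value at $y$ is at most its mean over $B(y,r)$.

To avoid exceptions at $\partial I$, extend $g$ in a $C^2$ way to a fixed small neighbourhood of $I$, with $|Dg|^{-1/2}$ affine on the added pieces. These pieces are expanded and never return to $I$. Balls centred in $I$, and their pullbacks, are taken in the larger interval.

\begin{lem}\label{lem:soft}
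For each $\eta>0$ there are $N$ and $\eta'>0$ such that, for small $t$:
\begin{enumerate}
\item each interval of length $\eta$ in $I$ has an interior point which is mapped to $0$ in fewer than $N$ steps;
\item if $g^k$ is monotone on $W$, and $k\ge N$ or $|g^k(W)|\le\eta'$, then $|W|<\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Preimages of $0$ under $f$ are dense, and any finite set of them persists under perturbation. This gives (a), and (b) for $k\ge N$. For $k<N$, use compactness.
\end{proof}

\begin{dfn}
Fix an orbit $(x_j)$ and a small radius $\delta$. A time $j\ge i$ is \emph{regular over $i$} if $g^{j-i}$ maps an interval containing $x_i$ (the \emph{pullback}) diffeomorphically onto $B(x_j,\delta)$. It is \emph{attached to $i$} if it is regular over $i+1$ but not over $i$.
\end{dfn}

If $j$ is not regular over $i_0$, it is attached to a unique $i\in[i_0,j)$, and the pullback at $x_{i+1}$ contains $c_1^g$. Lemma~\ref{lem:soft} and \eqref{eq:conc} give the following.

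\begin{lem}\label{lem:reg}
\
\begin{enumerate}
\item Given $\eta>0$, if $\delta$ is small and $j$ is attached to $i$, then $|x_i|<\eta$ and $|x_{i+l}-c^g_l|<\eta$ for $1\le l\le j-i$.
\item Given $\delta$, there is $N$ such that if $j$ is regular over $i\le j-N$, then the pullback is shorter than $\delta/100$ and $|Dg^{j-i}(x_i)|\ge2$.
\end{enumerate}
\end{lem}

\subsection{Binding.}
Since $D_j\le L|c_j|D_{j-1}$, we have
\begin{equation}\label{eq:w}
 D_{j-1}\le w_j\le LD_{j-1}^2/D_j,\qquad e^{\lambda k}\lesssim A_k\lesssim L^{2k}.
\end{equation}

\begin{lem}\label{lem:bind}
There is $\theta>0$ such that, if $\max(x^2,|s|)\le\eps$ and $\eps A_k\le\theta$, then
\begin{align*}
 &|x_j-c_j|\lesssim\eps D_{j-1},\qquad \tfrac12\le|Dg^{j-1}(x_1)|/D_{j-1}\le2 &&(1\le j\le k+1),\\
 &|x_j-c_j|\le|c_j|/2,\qquad |x_j|>2\sqrt\eps &&(1\le j\le k).
\end{align*}
The first three estimates also hold with $c_j^g,D^g_j$ in place of $c_j,D_j$, provided $x^2\le\eps$ and $\eps A_k^g\le\theta$.
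\end{lem}

\begin{proof}
Let $d_j=|x_j-c_j|$. Then $d_1\le2L\eps$ and
\[
 \frac{d_{j+1}}{D_j}\le\frac{d_j}{D_{j-1}}\Bigl(1+\frac{L^2d_j}{|c_j|}\Bigr)+\frac{L|s|}{D_j},
 \qquad
 \Bigl|\frac{Dg(x_j)}{Df(c_j)}-1\Bigr|\le L^2\frac{d_j+|s|}{|c_j|}.
\]
As $\sum1/D_j<\infty$, induction gives $d_j\lesssim\eps D_{j-1}$ and $\sum_{j\le k}(d_j+|s|)/|c_j|\lesssim\eps A_k$, with constants independent of small $\theta$. This proves the first three estimates. The fourth follows from $c_j^2\ge D_j/(Lw_j)\gtrsim\eps/\theta$. When we compare with the critical orbit of $g$, the terms containing $|s|$ are absent.
\end{proof}

By the fourth estimate and \eqref{eq:w}, for small $r$,
\begin{equation}\label{eq:sep}
 \text{two visits of an orbit to $B_r$ are $\gtrsim\log\bigl(1/\max(r^2,t)\bigr)$ steps apart.}
\end{equation}

\begin{lem}\label{lem:T}
There is $\kappa\in(0,1/8)$ with $t^{-1/2-3\kappa}\lesssim T(t)\lesssim t^{-1}$. The last sentence of Theorem~\ref{thm:gen} holds.
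\end{lem}

\begin{proof}
The upper bound follows from $D_k\le LD_{k-1}\le LA_k$. Let $p$ be least with $tA_p>1$, so $p\lesssim\log(1/t)$. For $j\le p$ we have $D_{j-1}\le\min(T(t),L^j)$. If $\eta\log L\le\lambda/2$, then \eqref{eq:w} gives $w_j\lesssim T(t)^{2-\eta}e^{-\lambda j/2}$. Summing, $1/t\lesssim T(t)^{2-\eta}$.

If $\log|c_k|=o(k)$, then $1/t<A_p\le pT(t)e^{o(p)}$. If $0$ is non-recurrent, (F3) gives $A_p\simeq D_{p-1}\le T(t)$.
\end{proof}

\subsection{Expansion.}

\begin{lem}\label{lem:entry}
Suppose $|f^k(x)|$ is small enough and $|f^k(x)|\le|f^i(x)|$ for all $i<k$. Then $|Df^k(x)|\gtrsim e^{\lambda k}$.
\end{lem}

\begin{proof}
Write $x_i=f^i(x)$ and $r=|x_k|$. By (F1) we may assume $r>0$. Let $Z\ni x$ be the maximal interval on which $f^k$ is monotone. If $f^k(Z)\supset B(x_k,2r)$, the result follows from (F1) and \eqref{eq:conc}.

Otherwise the endpoint of $f^k(Z)$ nearest to $x_k$ is some $c_l$, with $l\le k$ and $|c_l-x_k|<2r$. By \eqref{eq:conc}, $|Df^{l-1}|\ge D_{l-1}/4$ between $c_1$ and $x_{k-l+1}$. So
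\[
 r^2\le x_{k-l}^2\lesssim r/D_{l-1}\lesssim r|c_l|/D_l\lesssim r^2/D_l .
\]
Thus $l$ is bounded, which contradicts $|c_l|<3r$ for small $r$.
\end{proof}

Set $C_0=4/\theta$.

\begin{lem}\label{lem:exp}
Let $t^{1/2+\kappa}\le u\le t^{1/2}$ and $k\ge1$, and suppose $x_1,\dots,x_{k-1}\notin B_u$.
\begin{enumerate}
\item If $x\notin B_u$, then $|Dg^k(x)|\max(|x_k|,u)\gtrsim ue^{\lambda k}$.
\item If $|x|\le2u$, then $|Dg^{k-1}(x_1)|\max(|x_k|,u)\gtrsim e^{\lambda k}$.
\item If $|x|,|x_k|\le2u$, then $|Dg^{k-1}(x_1)|\gtrsim T(C_0t)\gtrsim t^{-2\kappa}/u$.
\end{enumerate}
\end{lem}

\begin{proof}
For small $\eps$ choose $q=q(\eps)$ with $\eps A_{q-1}\le\theta$ and $D_{q-1}=T(\eps/\theta)$. Then $q\lesssim\log(1/\eps)$.

(a) There is $c>0$, independent of small $\delta$, such that for small $t$ a first entry to $B_\delta$ after $l$ steps has derivative at least $ce^{\lambda'l}$, where $\lambda'=\lambda'(\delta)>0$. For large $l$ this is (F3). For the remaining $l$ it follows from Lemma~\ref{lem:entry} by compactness.

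Follow the orbit. At a time $i$ with $x_i\in B_\delta$, not inside an earlier bound period, start a \emph{bound period} of length $q(\eps)$, where $\eps=\max(x_i^2,t)$. Since $|x_i|\ge\eps^{1/2+\kappa}$, Lemmas~\ref{lem:bind} and~\ref{lem:T} show that the derivative over this period is $\gtrsim\eps^{-2\kappa}$. Fix $\delta$ so small that this is at least $c^{-1}e^{\lambda q}$. Then each bound period, together with the free stretch before it, expands at a uniform exponential rate.

If the orbit ends in a free stretch, (F3) finishes the proof. If it ends $l<q$ steps into a bound period starting at $i$, use
\[
 |Dg^l(x_i)|\,|x_k|\gtrsim|x_i|D_{l-1}|c_l|\gtrsim uD_l .
\]

(b), (c) Take $\eps=4t$. If $k<q$, Lemma~\ref{lem:bind} gives $|Dg^{k-1}(x_1)||x_k|\gtrsim D_k$ and $|x_k|>2u$. If $k\ge q$, apply (a) to $x_q$ to get
\[
 |Dg^{k-1}(x_1)|\max(|x_k|,u)\gtrsim T(C_0t)\,u\,e^{\lambda(k-q)} .
\]
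Finally, $T(C_0t)u\gtrsim t^{-2\kappa}\gtrsim e^{\lambda q}$.
\end{proof}

\begin{lem}\label{lem:pull}
With $u$ as above, if $W\subset I$ is an interval and $g^k(W)\subset B_u$, then $|W|\lesssim u$.
\end{lem}

\begin{proof}
Let $W_i=g^i(W)$. We show by backward induction that $W_i\subset B_{2u}$ whenever $W_i$ meets $B_u$. Apply Lemma~\ref{lem:exp}(c) up to the next such index. It gives $|g(W_i\cap B_{2u})|=o(u^2)$, so $W_i$ contains neither component of $B_{2u}\setminus B_u$. Now apply Lemma~\ref{lem:exp}(a) up to the first such index.
\end{proof}

\section{Maps with a hole}\label{sec:hole}

Fix a small $\rho>0$ and an integer $n\ge1$. Let
\[
 \Omega_j=\{x\in I:x_0,\dots,x_{j-1}\notin B_\rho\},\qquad
 \nu=\sum_{j<n}g^j_*(\mathrm{Leb}|_{\Omega_j}).
\]
The mass lost through the hole is $|I\setminus\Omega_n|=\nu(B_\rho)$.

A \emph{branch} is a pair $(j,Z)$, with $j<n$ and $Z$ a non-degenerate component of $\Omega_j$. The map $g^j$ is a diffeomorphism on $Z$. Let $\psi_Z$ be the density of $g^j_*(\mathrm{Leb}|_Z)$. The density of $\nu$ is the bounded function $\sum\psi_Z$. For $d>0$, split it as $h^{\rm far}_d+h^{\rm near}_d$, where $h_d^{\rm far}(y)$ collects the branches with $B(y,d)\subset g^j(Z)$.

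An \emph{edge} is a pair $e=(b,k)$ with $b=\pm\rho$, $k\ge1$ and $b_1,\dots,b_{k-1}\notin B_\rho$. Write $y_e=b_k$ and $D_e=|Dg^{k-1}(b_1)|$. Each endpoint of $Z$ either lies in $\partial I$ or is mapped by $g^{j-k}$ to $b$, for some edge $(b,k)$. Put
\[
 \cA_\eps=\{x\in I:0\le x^2-\rho^2\le\eps\}.
\]

\begin{lem}\label{lem:spike}
For almost every $y$, we have $h^{\rm far}_d(y)\le n/d$ and
\[
 h_d^{\rm near}(y)\le8n\,1_{\{\dist(y,\partial I)<d\}}
 +\sum_{e:\,|y-y_e|<d}\frac{\nu(\cA_{48L|y-y_e|/D_e})}{|y-y_e|}.
\]
\end{lem}

\begin{proof}
The first bound follows from convexity of $\psi_Z$. For the second, consider the endpoint of $g^j(Z)$ nearest to $y$. If it comes from $\partial I$, then $\psi_Z(y)\le4$ by \eqref{eq:conc}. This concerns at most two branches for each $j$.

Otherwise it is $y_e$ for an edge $e=(b,k)$. Put $r=|y-y_e|$ and $Z'=Z\cap g^{-j}B(y,r/2)$. By convexity, $\psi_Z(y)\le|Z'|/r$. By \eqref{eq:conc}, $|Dg^{k-1}|\ge D_e/16$ between $b_1$ and $g^{j-k+1}(Z')$. So the latter set is within $24r/D_e$ of $b_1$, and $g^{j-k}(Z')\subset\cA_{48Lr/D_e}$.

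For fixed $e$ and $j$, the sets $Z'$ are disjoint subsets of $\Omega_{j-k}$. Sum over $Z$, $j$ and $e$.
\end{proof}

\begin{prop}\label{prop:flux}
There is $\theta_*>0$ with the following property. Let $8\rho\le R\le1/4$, and suppose
\[
 \Theta:=\sum_{e:\,|y_e|\le2R}\bigl(D_e\max(|y_e|,\rho)\bigr)^{-1/2}\le\theta_* .
\]
Let $\sigma$ be the sum of $|Z\cap g^{-j}B_{R/4}|$ over the branches with $g^j(Z)\supset B_{R/2}$. Then
\[
 \nu(B_r)\lesssim\frac{\sigma r}R\quad(\rho\le r\le R/4),\qquad
 \nu(\cA_\eps)\lesssim\frac{\sigma\sqrt\eps}R\quad(\cA_\eps\subset B_{R/4}).
\]
The constants depend only on $L$.
\end{prop}

\begin{proof}
Let $M$ be the supremum of $\nu(\cA_\eps)/\sqrt\eps$ over $\cA_\eps\subset B_{R/4}$. It is finite because $\nu$ has bounded density.

Take $y\in B_{R/4}$ and $d=R$. By \eqref{eq:conc}, $h_R^{\rm far}(y)\lesssim\sigma/R$. The edges appearing in Lemma~\ref{lem:spike} have $|y_e|\le2R$, hence $1/D_e\le2\theta_*^2R$. For small $\theta_*$, the corresponding sets $\cA_\eps$ therefore lie in $B_{R/4}$. So
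\begin{equation}\label{eq:dens}
 \frac{d\nu}{dy}\lesssim\frac\sigma R+M\sum_{e:\,|y_e|\le2R}(D_e|y-y_e|)^{-1/2}\qquad\text{on }B_{R/4}.
\end{equation}

Let $r^2=\rho^2+\eps$, so $|\cA_\eps|\le2\eps/r\le2\sqrt\eps$. The integral of $|y-y_e|^{-1/2}$ over $\cA_\eps$ is always $\lesssim\sqrt{\eps/r}$. If $|y_e|\ge2r$, it is $\lesssim\sqrt{\eps/|y_e|}$. In both cases it is $\lesssim\sqrt\eps\,\max(|y_e|,\rho)^{-1/2}$.

Integrating \eqref{eq:dens} over $\cA_\eps$ thus gives $M\lesssim\sigma/R+\Theta M$. Hence $M\lesssim\sigma/R$ if $\theta_*$ is small. Finally, integrate \eqref{eq:dens} over $B_r$, using
$\int_{B_r}|y-y_e|^{-1/2}dy\lesssim r\max(|y_e|,r)^{-1/2}$.
\end{proof}

Say that \emph{returns to $B_u$ expand by $\cD$} if $|Dg^{k-1}(x_1)|\ge\cD$ whenever $|x|\le u$ and $k\ge1$ is least with $x_k\in B_u$. For $u$ as in Lemma~\ref{lem:exp}, this always holds with some $\cD\simeq T(C_0t)$.

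\begin{prop}\label{prop:surv}
There is $C_1>1$ as follows. Let $t^{1/2+\kappa}\le u\le t^{1/2}$, let returns to $B_u$ expand by $\cD$, and let $C_1/\cD\le\rho\le u$. Then, for all $n$, all $d>0$ and all Borel sets $X$,
\[
 |I\setminus\Omega_n|\lesssim n\rho,\qquad \nu(X)\lesssim n|X|^{1/2},\qquad \int h^{\rm near}_d\lesssim n\sqrt d .
\]
\end{prop}

\begin{proof}
Consider an edge $e=(b,k)$. Suppose $b_1,\dots,b_{k-1}$ visit $B_u$ exactly $i$ times, and let $k-l$ be the last such visit (with $l=k$ if $i=0$). These visits are outside $B_\rho$, so
\[
 D_e\ge(\rho\cD/L)^i\,|Dg^{l-1}(b_{k-l+1})| .
\]
By Lemma~\ref{lem:exp}(b), the last factor is $\gtrsim e^{\lambda l}$. Hence $\sum_eD_e^{-1/2}\lesssim1$ if $C_1$ is large.

If $y_e\notin B_u$, the same lemma gives $D_e|y_e|\gtrsim(\rho\cD/L)^ie^{\lambda l}$. Moreover $l\gtrsim\log(1/R)$ when $|y_e|\le2R$, by \eqref{eq:sep}. If $y_e\in B_u$, which happens at most once for each $b$ and $i$, then $D_e\rho\ge(\rho\cD/L)^{i+1}$. So $\Theta\le\theta_*$ for a fixed small $R$ and a fixed large $C_1$.

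Since $\sigma\le2n$, Proposition~\ref{prop:flux} gives the first bound. Together with $\nu(I)\le2n$, it also gives $\nu(\cA_\eps)\lesssim n\sqrt\eps$ for all $\eps$. The sum in Lemma~\ref{lem:spike} is then $\lesssim n\sum(D_e|y-y_e|)^{-1/2}$. Integration gives the other two bounds.
\end{proof}

\section{Breakdown of statistical stability}\label{sec:break}

We first show that a superattracting cycle captures a definite amount of mass in a time of the order of its derivative. We then look for cycles with the wrong statistics.

\subsection{Traps.}
Call $s$ a \emph{$t$-trap} if $|s|\le t$, the point $0$ has some period $P$ under $g=f_s$, and $A^g_{P-1}\le t^{-1-\kappa}$. Its \emph{derivative} is $\Delta=D^g_{P-1}$. Its \emph{measure} is the invariant probability measure on the cycle.

\begin{lem}\label{lem:trap}
Let $s_i$ be $t_i$-traps with derivatives $\Delta_i$, where $t_i\to0$. Suppose their measures do not converge to $\mu$. Then stability breaks down at any timescale with $n(s_i)\gtrsim\Delta_i$.
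\end{lem}

\begin{proof}
Drop the index and let $u=t^{1/2+\kappa}$. Since $u^2A^g_{P-1}\le t^\kappa$, Lemma~\ref{lem:bind} binds each $x$ with $|x|\le u$ to the cycle up to time $P$.

Such a point does not return to $B_u$ before time $P$. Indeed, a first return at $j<P$ would give $|c_j^g|\le2u$ and $D^g_{j-1}\gtrsim T(C_0t)$, hence $A^g_{P-1}\gtrsim t^{-1-4\kappa}$. By Lemma~\ref{lem:exp}(a), returns to $B_u$ therefore expand by some $\cD\simeq\Delta$. Parts (b) and (c) of that lemma give $P\lesssim\log\Delta$ and $\Delta u\to\infty$.

Also $|x_P|\lesssim\Delta x^2$. So $g^P(B_r)\subset B_r$ for some $r\simeq1/\Delta$, and orbits starting in $B_r$ stay within $o(1)$ of the critical orbit of $g$.

Apply Proposition~\ref{prop:surv} with $\rho=C_1/\cD\ge r$ and $n=\lfloor\eta\Delta\rfloor$, where $\eta$ is small. Then $|\Omega_n|\ge1$, so $\nu(I)\ge n$. Hence $\int h_d^{\rm far}\ge n/2$ for a fixed small $d$.

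Consider a branch contributing to $h_d^{\rm far}$. Let $J$ be its image with the $d/2$-neighbourhoods of the endpoints removed. Then $|J|\ge d$, and $\psi_Z$ varies by a bounded factor on $J$. By Lemma~\ref{lem:soft}(a), $J$ contains an interval of length $\gtrsim r$ which enters $B_r$ within $N$ steps. Summing over branches,
\[
 \sum_{j<n}\bigl|\{x\in\Omega_j:x_{j+l}\in B_r\text{ for some }l<N\}\bigr|\gtrsim nr\simeq\eta .
\]
Since $B_r\subset B_\rho$, each point is counted at most $N$ times. So a set of measure $\gtrsim\eta$ enters $B_r$ by time $\eta\Delta+N$.

On this set, $\bar S_{s,n(s)}\varphi$ is within $O(\eta)+o(1)$ of the average of $\varphi$ over the cycle. Choose $\varphi$ for which the cycle averages do not converge to $\int\varphi\,d\mu$, and then take $\eta$ small.
\end{proof}

For the rest of this section the family is transversal. Let $\xi_k(s)=f_s^k(0)$. If $D_j^g\gtrsim e^{\lambda j}$ for $j<k$, then dominated convergence gives
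\begin{equation}\label{eq:tr}
 \frac{\xi_k'(s)}{Dg^{k-1}(c_1^g)}=\sum_{j<k}\frac{\partial_sf_s(c_j^g)}{Dg^j(c_1^g)}\longrightarrow\tau
 \qquad\text{as }k\to\infty,\ s\to0 .
\end{equation}

\subsection{Timescales longer than $1/t$.}

\begin{prop}\label{prop:long}
Let $0<\eps<\kappa$. There are a periodic orbit $Q$ of $f$ and, for every small $t$, a $t$-trap $s\in(0,t]$ with $\Delta\le t^{-1-\eps}$, such that every accumulation point of their measures as $t\to0$ gives $Q$ positive mass.
\end{prop}

\begin{proof}
Let $u=t^{1/2+\kappa}$, and let $\zeta,\delta$ be small. We construct closed intervals $[0,t]=\omega_1\supset\omega_2\supset\cdots$. Write $\ell_j=|\xi_j(\omega_j)|$, and stop at the first $k$ with $\ell_k\ge\zeta\delta$.

For $j<k$, put $\omega_{j+1}=\omega_j$ if $\ell_j\le\zeta\dist(\xi_j(\omega_j),0)$. Otherwise \emph{cut}: let $\omega_{j+1}$ be mapped by $\xi_j$ onto a subinterval of $\xi_j(\omega_j)$ of length $\zeta\ell_j/4$, as far from $0$ as possible. In both cases
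\begin{equation}\label{eq:cut}
 \dist(\xi_j(\omega_{j+1}),0)\ge\max\bigl(\ell_j/4,\ |\xi_j(\omega_{j+1})|/\zeta\bigr).
\end{equation}
For small $t$ there is no cut during any given bounded time.

Assume inductively that $\xi_i(\omega_j)\cap B_u=\emptyset$ for $0<i<j$. By Lemma~\ref{lem:exp}(b), \eqref{eq:tr} applies on $\omega_j$. Together with \eqref{eq:cut} it gives, for $s\in\omega_j$ and $i<j$ beyond a fixed time,
\[
 \ell_{i+1}\ge e^{-O(\zeta)}\,|Dg(c_i^g)|\,|\xi_i(\omega_{i+1})| .
\]
Each cut costs a factor $\zeta/4$ and takes place in $B_{2\delta}$. By \eqref{eq:sep}, cuts are $\gtrsim\log(1/\delta)$ steps apart. Choosing $\zeta$ and then $\delta$, we obtain
\[
 \ell_j\gtrsim t\,e^{-\zeta'j}D^g_{j-1}\qquad(s\in\omega_j),
\]
with $\zeta'$ as small as we wish.

Now $\ell_j\le2$ and $D^g_{j-1}\gtrsim e^{\lambda j}$. So for small $t$ we have $j\le C\log(1/t)$, with $C$ independent of $\zeta'\le\lambda/2$. For small $\zeta'$ it follows that
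\begin{equation}\label{eq:ell}
 D^g_{j-1}\le t^{-1-\eps/4}\ell_j\qquad(s\in\omega_j).
\end{equation}
If $\xi_j(s)\in B_u$ for some $s\in\omega_{j+1}$, then Lemma~\ref{lem:exp}(c) and \eqref{eq:ell} give $\ell_j\gtrsim t^{1/2-2\kappa}$. This contradicts \eqref{eq:cut}, so the induction continues. The process stops at some $k\le C\log(1/t)$. By \eqref{eq:cut} and \eqref{eq:ell}, $A^g_{k-1}\le4kt^{-1-\eps/4}$ on $\omega_k$.

By (F1) and (F2), there are a periodic orbit $Q$ and a finite $\zeta\delta/4$-dense set of points $z$ whose $f$-orbits land on $Q$ without meeting $0$. Let $l=\lfloor\eps\log(1/t)/(2\log L)\rfloor$. Take a preimage of $0$ near $Q$, pull it back $l+O(1)$ steps along $Q$, and then pull it back to near $z$.

These inverse branches persist. We obtain points $z(s)$, continuous in $s$ and within $o(1)$ of $z$, which reach $0$ under $f_s$ after $l+O(1)$ steps. Until then they stay at distance $\gtrsim1$ from $0$, and they spend all but $O(1)$ steps in any given neighbourhood of $Q$.

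As $\ell_k\ge\zeta\delta$, the intermediate value theorem gives $z$ and $s\in\omega_k$ with $\xi_k(s)=z(s)$. For this $s$, both $\Delta$ and $A^g_{P-1}$ are $\lesssim t^{-1-3\eps/4}\log(1/t)$. Moreover $P=k+l+O(1)\lesssim l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:break}(a)]
Take $\eps<\kappa$ and $t_i\to0$ with $n(t_i)\ge t_i^{-1-\eps}$. The traps of Proposition~\ref{prop:long} satisfy $n(s_i)\ge n(t_i)\ge\Delta_i$, and $\mu(Q)=0$. Apply Lemma~\ref{lem:trap}.
\end{proof}

\subsection{Traps which follow the critical orbit.}
Let $k$ be large and $t=\theta/A_{k-1}$. By Lemma~\ref{lem:bind} and \eqref{eq:tr}, $|\xi_k'|\simeq D_{k-1}$ on $[-t,t]$. So there is $c_*>0$ such that $\xi_k([-t,0])$ and $\xi_k([0,t])$ both have length at least $c_*D_{k-1}/A_{k-1}$.

Call a time $k\ge1$ \emph{deep} if $c_*w_k>A_{k-1}$; compare the essential returns of \cite{GS}. Call it \emph{$\delta$-good} if it is deep or $D_{k-1}\ge\delta A_{k-1}$. Note that $w_k\simeq A_k$ at $\delta$-good times.

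\begin{lem}\label{lem:good}
Fix $\delta$. For each large $\delta$-good $k$ there is a $t$-trap $s$, where $t=\theta/A_{k-1}$, with $|s|\lesssim1/A_k$ and $\Delta\lesssim D_{k-1}$. The difference between its measure and $\mu_k$ tends weakly to $0$ as $k\to\infty$.
\end{lem}

\begin{proof}
If $k$ is deep, then $\xi_k$ has a zero $s\in[-t,t]$, and $|s|\lesssim|c_k|/D_{k-1}\simeq1/A_k$. Here $P=k$.

If $k$ is not deep, then $A_k\simeq A_{k-1}$ and $|\xi_k([0,t])|\ge c_*\delta$. So for some $s\in[0,t]$, the point $\xi_k(s)$ is the continuation of one of finitely many fixed preimages of $0$. Here $P=k+O(1)$.

In both cases Lemma~\ref{lem:bind} gives $\Delta\lesssim D_{k-1}$, $A^g_{P-1}\lesssim A_{k-1}$ and $\sum_{j<k}|c_j^g-c_j|\lesssim tA_{k-1}\le\theta$.
\end{proof}

\begin{lem}\label{lem:last}
For each $\zeta>0$ there is $\delta>0$ such that $A_k\lesssim e^{\zeta k}A_{k'}$ for all $k$, where $k'$ is the last $\delta$-good time not exceeding $k$.
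\end{lem}

\begin{proof}
If $j$ is not good, then $A_j/A_{j-1}\le1+\min(1/c_*,\delta/|c_j|)$. This is at most $1+\sqrt\delta$ unless $c_j\in B_{\sqrt\delta}$. By \eqref{eq:sep}, the exceptional times are $\gtrsim\log(1/\delta)$ apart.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:break}(b)]
The traps of Lemma~\ref{lem:good} have $\Delta\lesssim1/|s|$. By Lemma~\ref{lem:trap}, it suffices to find $\delta$ and infinitely many $\delta$-good times $k'$ at which $\mu_{k'}$ stays away from $\mu$.

Choose a continuous $\varphi$ with $|\varphi|\le1$ and $\limsup\int\varphi\,d\mu_k=0>\int\varphi\,d\mu$. Let $S_k=\sum_{j=1}^k\varphi(c_j)$ and $\eps>0$. There is $C_\eps>0$ with $S_l\le\eps l+C_\eps$ for all $l$.

We consider regular and attached times of the critical orbit of $f$, with a radius $\delta_1$. By Lemma~\ref{lem:reg}(a) and \eqref{eq:sep}, we can choose $\delta_1$ so that:
\begin{itemize}
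\item if $j$ is attached to $i$, then $|\varphi(c_{i+l})-\varphi(c_l)|\le\eps$ for $1\le l\le j-i$;
\item distinct such $i$ are at least $C_\eps/\eps$ apart.
\end{itemize}
Take $N$ from Lemma~\ref{lem:reg}(b), and $\delta$ from Lemma~\ref{lem:last} with $\zeta=\min(\eps/N,\lambda/2)$. Let $k$ be large with $S_k\ge-\eps k$, and let $k'\le k$ be the last $\delta$-good time. By \eqref{eq:w} and Lemma~\ref{lem:last}, $k'\ge ck$ with $c=\lambda/(5\log L)$.

Suppose $j\in(k',k]$ is regular over $k'$. Its pullback contains a ball of radius $\gtrsim D_{k'-1}/D_{j-1}$ about $c_{k'}$, and does not contain $0$. Hence
\[
 A_{k'}\simeq w_{k'}\lesssim D_{j-1}\le A_k\lesssim e^{\zeta k}A_{k'} .
\]
By Lemma~\ref{lem:reg}(b), there are at most $2\eps k+O(1)$ such $j$.

Every other $j\in(k',k]$ is attached to some $i\ge k'$. Take a minimal subfamily of the windows $(i,j]$ with the same union, and shorten each one so that it stops where the next begins. This partitions the union into at most $1+\eps k/C_\eps$ windows. Over a window of length $l$, the sum of $\varphi(c_j)$ is at most $2\eps l+C_\eps$.

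Thus $S_k-S_{k'}\le5\eps k+O(1)$, and $\int\varphi\,d\mu_{k'}\ge-7\eps/c$ for large $k$. Take $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:break}(c)]
Let $\beta_0<\beta'<\beta$, and take small $t$ with $T(t)\le t^{-\beta'}$. Let $p$ be least with $tA_p>1$, so $p\le C\log(1/t)$. Let $k\le p$ be the last good time, with $\zeta$ small in Lemma~\ref{lem:last}. Then $A_k\gtrsim t^{-1+C\zeta}$ and $D_{k-1}\le T(t)$.

The trap of Lemma~\ref{lem:good} has $|s|\lesssim t^{1-C\zeta}$, so $\Delta\lesssim t^{-\beta'}\lesssim|s|^{-\beta}$. By hypothesis its measure stays away from $\mu$. Apply Lemma~\ref{lem:trap}.
\end{proof}

\section{Persistence of statistical stability}\label{sec:pers}

In this section $t=|s|$, $n=n(s)$ and $\bar\nu_s=\frac1n\sum_{j<n}g^j_*m$. Transversality is not assumed.

\begin{lem}\label{lem:crit}
If every accumulation point of $\bar\nu_s$ as $s\to0$ is absolutely continuous, then stability persists.
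\end{lem}

\begin{proof}
Otherwise there are $\varphi$, $c>0$ and a sequence $s\to0$ such that the sets $X_s=\{\bar S_{s,n}\varphi>\int\varphi\,d\mu+c\}$ have $m(X_s)\ge c$. The probability measures $\frac1n\sum_{j<n}g^j_*(m|_{X_s})/m(X_s)$ are bounded by $\bar\nu_s/c$. Any accumulation point of them is therefore absolutely continuous. It is also $f$-invariant, so it equals $\mu$. This contradicts the definition of $X_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Apply Proposition~\ref{prop:surv} with $u=\sqrt t$, $\cD\simeq T(C_0t)$ and $\rho=C_1/\cD$. Since $n\rho\to0$, we get $\bar\nu_s(X)\lesssim|X|^{1/2}+o(1)$ for all Borel sets $X$. Now use Lemma~\ref{lem:crit}. The assertions about $T$ are Lemma~\ref{lem:T}.
\end{proof}

We turn to Theorem~\ref{thm:eq}. Let $\bar\nu$ be the limit of $\bar\nu_s$ along a sequence, and let $F$ be a compact null set. We must show $\bar\nu(F)=0$. By the preceding proof we may assume $n\ge t^{-1/2}$.

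A definite proportion of the mass may now fall into attractors of $g$, so we cannot cut a hole around all of them. Instead we sort times into three kinds.
\begin{itemize}
\item \emph{Free} times, which contribute a bounded density.
\item \emph{Early} times, at which the orbit follows the critical orbit of $f$. Equidistribution controls these.
\item \emph{Late} times, at which it follows the critical orbit of $g$ beyond the binding with $f$. We show that these are rare.
\end{itemize}

\subsection{Free and early times.}
Fix $\eps>0$, and write $F^r$ for the open $r$-neighbourhood of $F$. By equidistribution there are $\eta>0$ and $k_1$ with $\mu_l(F^{3\eta})\le\eps$ for all $l\ge k_1$.

By Lemma~\ref{lem:reg}(a), we can fix a radius $\delta$ such that, if $j$ is attached to $i$, then
\begin{equation}\label{eq:shadow}
 |x_{i+l}-c_l^g|<\eta\qquad\text{for }1\le l\le\max(j-i,k_1).
\end{equation}
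Let $N$ satisfy Lemma~\ref{lem:reg}(b) for both $\delta$ and $\delta/2$. Put
\[
 \gamma=\min(\kappa,\eps/N),\qquad u=t^{1/2+\gamma},\qquad p=\min\{k:A_k>t^{-1+\gamma}\}.
\]
Then $p\simeq\log(1/t)$, and $nu^2\to0$ by \eqref{eq:one}. Lemma~\ref{lem:bind} gives
\begin{equation}\label{eq:p}
 |c^g_l-c_l|\lesssim tD_{l-1}\lesssim t^\gamma,\qquad D^g_{l-1}\simeq D_{l-1}\qquad(1\le l\le p).
\end{equation}

For a given orbit, call $j<n$ \emph{free} if it is regular over $0$. Otherwise $j$ is attached to some $i$. Call it \emph{early} if $j-i\le p$, and \emph{late} if $j-i>p$.

By convexity of the densities on monotone branches, free times contribute to $\bar\nu_s$ a measure with density at most $1/\delta$.

An early time lies in a window $(i,i+l]$ with $l=\max(j-i,k_1)\le p$. By \eqref{eq:shadow} and \eqref{eq:p}, the orbit visits $F^\eta$ at most $\eps l$ times in this window. Some subfamily of these windows has the same union and covers no time more than twice. So at most $2\eps(n+k_1)$ early times have $x_j\in F^\eta$.

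\begin{prop}\label{prop:late}
The expected number of late times is at most $(C\eps+o(1))n$, with $C$ independent of $\eps$.
\end{prop}

Granting this, $\bar\nu(F)\le|F^r|/\delta+(2+C)\eps$ for every $r\le\eta$. Letting $r\to0$ and then $\eps\to0$ gives $\bar\nu(F)=0$. Theorem~\ref{thm:eq} then follows from Lemma~\ref{lem:crit}.

\subsection{Late times.}
Let $\cK$ be the set of times $k>p$ which are regular over $1$, with radius $\delta/2$, for the critical orbit of $g$.

\begin{lem}\label{lem:K}
For $k\in\cK$ we have $D^g_{k-1}\ge t^{-1+2\gamma}$. For $X\ge1$ and $Y>0$, at most $N(1+\log_2X)$ elements of $\cK$ have $D^g_{k-1}\in[Y,XY]$.
\end{lem}

\begin{proof}
Some $l\le p$ has $w_l\ge t^{-1+\gamma}/p$. By \eqref{eq:p}, $D^g_{l-1}/|c_l^g|\gtrsim t^{-1+\gamma}/p$ as well. The pullback from time $k$ to time $l$ contains a ball of radius $\gtrsim D^g_{l-1}/D^g_{k-1}$ about $c_l^g$, and does not contain $0$. This gives the first claim. The second follows from Lemma~\ref{lem:reg}(b).
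\end{proof}

The next lemma is the heart of the proof. Orbits which pass close enough to $0$ are carried to large scale, and most of them then stay away from $0$ for a time of order $1/u$. Such passages are therefore rare, whatever $g$ does at intermediate scales.

\begin{lem}\label{lem:key}
Let $K\in\cK$ satisfy $D^g_{K-1}\ge u^{-2}$. There are $R\simeq(D^g_{K-1})^{-1/2}$ and $\rho\simeq Ru$ such that, for the hole $B_\rho$,
\[
 \nu(B_{R/4})\lesssim1+nu,\qquad|I\setminus\Omega_n|\lesssim(1+nu)u .
\]
\end{lem}

\begin{proof}
Let $R=\eta_0(D^g_{K-1})^{-1/2}$, where $\eta_0$ is a small constant. Then $4R\le u$. Let $J\ni c_1^g$ be the pullback of $B=B(c_K^g,\delta/2)$. By \eqref{eq:conc} and Lemma~\ref{lem:soft}(b), for small $\eta_0$:
\begin{itemize}
\item $g(B_{4R})\subset J$, and $|Dg^{K-1}|\simeq R^{-2}$ on $g(B_{4R})$;
\item $|g^l(B_{4R})|<\delta/4$ for $1\le l\le K$.
\end{itemize}

\emph{Step 1: no point of $B_{4R}$ returns to $B_{4R}$ before time $K$.}
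Suppose $x,x_l\in B_{4R}$ with $0<l<K$. Then $g^{K-l}(B_{4R})$ contains $x_K$, so it lies in $B$. Hence $B_{4R}$ lies in the component of $g^{-(K-l)}(B)$ containing $x_l$. That component is $g^{l-1}(J)$, which does not contain $0$. This is a contradiction.

\emph{Step 2: first returns to $\overline{B_{2R}}$ satisfy $|Dg^{k-1}(x_1)|\gtrsim1/(Ru)$.}
Here $k\ge K$ by Step 1. We claim that the pullback of $B_{4R}$ along $x_K,\dots,x_k$ is diffeomorphic. If not, at some time $i\in[K,k)$ it contains both $0$ and $x_i$. It then contains a half $H$ of $B_{2R}$, since $|x_i|>2R$.

By Step 1, $k-i\ge K$. So an iterate of $g$ maps $g^K(H)$ into $B_{4R}\subset B_u$, and Lemma~\ref{lem:pull} gives $|g^K(H)|\lesssim u$. But $|g^K(H)|\simeq1$. This proves the claim.

By Lemma~\ref{lem:pull} again, the pullback at $x_K$ has length $\lesssim u$. So \eqref{eq:conc} gives $|Dg^{k-K}(x_K)|\gtrsim R/u$. Multiplying by $|Dg^{K-1}(x_1)|\simeq R^{-2}$ completes Step 2.

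Let $\cD\simeq1/(Ru)$ be this lower bound, and let $\rho=C_2/\cD$. For each $b=\pm\rho$, the $i$-th edge with $|y_e|\le2R$ has $D_e\ge\cD(C_2/L)^{i-1}$. For a large constant $C_2$ we get $\Theta\le\theta_*$, and Proposition~\ref{prop:flux} applies. It remains to bound $\sigma$.

\emph{Step 3: $\sigma\lesssim1+nu$.}
Let $\Lambda=\lfloor\eta_1/u\rfloor$ with $\eta_1$ small. Proposition~\ref{prop:surv}, with the hole $B_u$, shows that the set $X$ of points entering $B_u$ in fewer than $\Lambda$ steps has $|X|\lesssim\eta_1$. Since $|Dg^{K-1}|\simeq R^{-2}$ on $g(B_{4R})$ and the critical point is quadratic,
\[
 |B_{R/4}\cap g^{-K}X|\lesssim R\sqrt{\eta_1}.
\]
So for small $\eta_1$, the set $Y=B_{R/4}\setminus g^{-K}X$ has at least half the measure of $B_{R/4}$.

By Step 1 and the definition of $X$, visits of an orbit to $Y$ are at least $\Lambda$ apart. On the branches counted in $\sigma$, the density $\psi_Z$ varies by a bounded factor on $B_{R/4}$. Therefore
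\[
 \sigma\lesssim\int_I\#\{j<n:x_j\in Y\}\,dx\lesssim1+n/\Lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:late}]
Suppose a late time is attached to $i$. Since $p\to\infty$, Lemma~\ref{lem:soft}(b) gives $x_i=o(1)$. By \eqref{eq:sep}, there are $o(n)$ such $i$. So we may discard, for each $i$, the last $N$ late times attached to it.

Let $j$ be a remaining late time, attached to $i$, and put $k=j-i$. Some $j'\ge j+N$ is also attached to $i$. The pullback from $j'$ to $j$ contains both $x_j$ and $c^g_k$, and is shorter than $\delta/100$. Hence $k\in\cK$. By \eqref{eq:conc}, $|x_{i+1}-c_1^g|\le1/D^g_{k-1}$, so
\begin{equation}\label{eq:xi}
 x_i^2\le2L/D^g_{k-1}\le2Lt^{1-2\gamma}.
\end{equation}
As $\gamma<1/8$, \eqref{eq:sep} bounds the number of such $i$ by $Cn/\log(1/t)$, with $C$ independent of $\eps$.

First consider $k$ with $D^g_{k-1}<u^{-2}$. By Lemma~\ref{lem:K}, there are at most $N(1+4\gamma\log_2(1/t))$ such $k$. Since $N\gamma\le\eps$, they account for at most $(C\eps+o(1))n$ late times.

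If $\cK$ has other elements, let $K$ be one with the smallest $D^g_{K-1}\ge u^{-2}$, and apply Lemma~\ref{lem:key}. Since $nu^2\to0$, we may ignore the points outside $\Omega_n$. So assume $|x_i|\ge\rho$.

If $|x_i|\ge R/4$, then \eqref{eq:xi} gives $D^g_{K-1}\le D^g_{k-1}\lesssim D^g_{K-1}$. This leaves boundedly many $k$ for each $i$, and $o(n)$ late times in total.

If $|x_i|<R/4$, then \eqref{eq:xi} gives $D^g_{K-1}\le D^g_{k-1}\lesssim\rho^{-2}\simeq u^{-2}D^g_{K-1}$. This leaves $O(\log(1/t))$ values of $k$ for each $i$. The expected number of these late times is
\[
 \lesssim\nu(B_{R/4})\log(1/t)\lesssim(1+nu)\log(1/t)=o(n).\qedhere
\]
\end{proof}

\subsection{The corollaries.}

\begin{proof}[Proof of Corollary~\ref{cor:ae}]
Almost every quadratic map either has a hyperbolic attracting cycle, or is Collet--Eckmann \cite{Lyu,AM1} with equidistributed critical orbit \cite{AM2}. In the first case, all but an arbitrarily small set of points enter a given small trapping neighbourhood of the cycle within a bounded time, uniformly for small $t$. This gives persistence. In the second case, apply Theorems~\ref{thm:eq} and~\ref{thm:break}(a).
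\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:av}]
By Gronwall's inequality, it suffices to show that $|t|\sum_{j<r/|t|}\Phi(\bar z(|t|j),x_j)\to\bar z(r)$ in probability, uniformly in $r\in[0,1]$. As $\Phi$ is bounded, it is enough to treat each $r$ separately. Approximating $\bar z$ by a step function reduces this to finitely many Birkhoff averages at timescales $a/|t|$. Theorem~\ref{thm:eq} covers these. The converse is Theorem~\ref{thm:break}(b), with $\Phi(z,x)=\varphi(x)$.
\end{proof}

\appendix
\section{Breakdown near the timescale $t^{-1/2}$}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Let $Q_a(x)=x^2+a$ with $a\in(-2,-1.9)$. Let $\alpha$ be the negative fixed point; its multiplier exceeds $e^{1/2}$ in modulus. The map $Q_a^2$ sends $[\alpha,0]$ monotonically over $[\alpha,-\alpha]$. So preimages of $0$, and preimages of $-\alpha$ whose orbits avoid $0$, accumulate on $\alpha$ from both sides. If the critical orbit lands on $\alpha$, then preimages of $\alpha$ whose orbits avoid $0$ also accumulate on $0$.

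Fix $M\ge2$ such that $\eta=2^{-M}$ satisfies $\beta(2-2\eta)\ge1$. Put $\lambda_1=\eta/(4M+4)$. Let $\mathcal M$ be the set of $a\in(-2,-1.9)$ for which the critical orbit lands on $\alpha$ and $D_j>ce^{\lambda_1j}$ for all $j$. Here $c>0$ is fixed so that $\mathcal M\ne\emptyset$.

Take $a\in\mathcal M$; implied constants may depend on $a$. By transversality there are parameters $a^*$ arbitrarily near $a$ for which $0$ has a large period $k$, and whose cycle spends all but $O(1)$ steps in any given neighbourhood of $\alpha$. For these parameters $D_j\gtrsim e^{j/2}$ when $j<k$, and $\Delta:=D_{k-1}\simeq A_{k-1}$.

Apply the proof of Lemma~\ref{lem:bind}, and \eqref{eq:tr}, with base map $Q_{a^*}$. For a small constant $\theta'$, and $|a'-a^*|,\,x^2\le\theta'/\Delta$, we get
\[
 Q^k_{a'}(x)=y+vx^2,\qquad|v|\simeq\Delta,\qquad|y|\simeq\Delta|a'-a^*| .
\]
Here $v=v(a',x)$ has constant sign, and $y=y(a')$ changes sign at $a^*$. Move $a'$ from $a^*$ in the direction in which $y$ has the sign of $v$. The points $y_i=Q_{a'}^{ik}(0)$ then satisfy $|y_{i+1}|\simeq|y|+\Delta y_i^2$ while $y_i^2\le\theta'/\Delta$.

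Among $i\le M$, this last constraint is first saturated at $i=M$, and then $|y_{M+1}|\gtrsim\theta'$. Before that happens, $y_{M+1}$ meets the continuation of a fixed small preimage of $\alpha$ whose orbit avoids $0$. At this parameter $(\Delta|y|)^{2^M}\simeq\Delta$, so
\[
 \Delta|y|\simeq\Delta^\eta,\qquad|a'-a^*|\simeq\Delta^{-2+\eta}.
\]

For $a'$ we have $D_j\gtrsim e^{j/2}$ when $j<k$. Each of the first $M$ returns multiplies the derivative by $\simeq\Delta|y_i|\gtrsim\Delta^\eta$. So $D_j\gtrsim e^{\eta k/2}$ for $k\le j\le(M+1)k$. After that, $D_j$ grows at rate at least $e^{1/2}$, up to a constant. Using continuity for bounded $j$, we conclude that $a'\in\mathcal M$ when $k$ is large.

Repeat the construction starting from $a'$, and so on, with rapidly increasing periods. The parameters converge to some $a_\infty\in(-2,-1.9)$ with $D_j\ge ce^{\lambda_1j}$ for all $j$. We can arrange that, at every stage, $|a^*-a_\infty|\le\Delta^{-2+2\eta}$ and $A_{k-1}\le\Delta^{5/4}$, and that the cycle measures converge to the Dirac mass at $\alpha$.

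For the family based at $a_\infty$, the parameters $s=a^*-a_\infty$ are then $\Delta^{-3/2}$-traps with $|s|^{-\beta}\ge\Delta$. Lemma~\ref{lem:trap} completes the proof.
\end{proof}

\end{document}
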